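# Prescribing homological filling functions for all coefficients at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Manin showed that the homological filling functions of a group can depend on the coefficients. We show that, in any fixed dimension, the filling functions over $\mathbb Z$, $\mathbb Q$ and all the fields $\mathbb F_p$ can be prescribed simultaneously, up to polynomial error, in one group of type F. The hypotheses are a computability condition and the known inequalities between these functions. We also widen the Li–Manin gap from polynomial versus stretched exponential to polynomial versus larger than every computable function.

## 1. Introduction

Let $\mathcal R=\{\mathbb Z,\mathbb Q\}\cup\{\mathbb F_p: p\text{ prime}\}$. We use the definitions of [LM]. The *mass* of a cellular chain $\alpha=\sum\alpha_c c$ is $\|\alpha\|=\sum|\alpha_c|$, where nonzero elements of $\mathbb F_p$ have absolute value $1$. We write $\mathrm{FVol}_R(\alpha)$ for the infimal mass of an $R$-chain with boundary $\alpha$. Throughout, the cycles to be filled have coefficients in $R$, except that they are integral when $R=\mathbb Q$.

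For $G$ of type $F_{n+1}$, let $\mathrm{FV}^{n+1}_{G;R}(x)$ be the supremum of $\mathrm{FVol}_R$ over $n$-cycles of mass at most $x$ in the universal cover of a $K(G,1)$ with finite $(n+1)$-skeleton. Write $f\preceq g$ if $f(x)\le Cg(Cx+C)+Cx+C$ for some $C$, and $f\sim g$ if $f\preceq g\preceq f$. A group has *type F* if it has a finite $K(G,1)$.

### Previous results

One always has $\mathrm{FV}^{n+1}_{G;\mathbb Q}\preceq \mathrm{FV}^{n+1}_{G;\mathbb Z}$. By [LM, Proposition 2.1], one also has $\mathrm{FV}^{2}_{G;\mathbb F_p}\preceq \mathrm{FV}^{2}_{G;\mathbb Z}$. The strongest separation of coefficients that I know of is the following theorem, which builds on [ABDY].

**Theorem (Li–Manin [LM, Theorem A]).** For each prime $q$ and each $n\ge1$ there is a group $H$ of type $F_{n+1}$ such that $\mathrm{FV}^{n+1}_{H;R}\preceq x^{(n+1)(\ln(n+1)+2)}$ for $R=\mathbb Q$ and $R=\mathbb F_p$ with $p\neq q$, while $\mathrm{FV}^{n+1}_{H;R}\succeq\exp(x^{1/n})$ for $R=\mathbb Z,\mathbb F_q$.

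Later work on filling functions with coefficients includes quasi-isometry invariance [W1] and polynomial upper bounds [SW, W2]. Ordinary Dehn functions can be prescribed using machines [SBR], and higher Dehn functions need not be subrecursive [Y], but those results do not compare coefficients.

### New results

**Theorem 1.1.** Let $Y$ be a finite connected simplicial complex.

(a) For every computable function $f$ there is a group $G$ of type F such that, for all $n\geq1$ and $R\in\mathcal R$,
$$\mathrm{FV}^{n+1}_{G;R}\preceq x^{2+2/n}\ \text{ if }H_n(Y;R)=0,\qquad \mathrm{FV}^{n+1}_{G;R}\succeq f\ \text{ if }H_n(Y;R)\ne0 .$$

(b) There is a group $G$ of type F such that, for all $n\ge 1$ and $R\in\mathcal R$, the function $\mathrm{FV}^{n+1}_{G;R}$ is polynomially bounded if $H_n(Y;R)=0$, and is $\succeq$ every computable function otherwise.

The Moore space $Y=S^n\cup_q e^{n+1}$ gives the Li–Manin pattern. Part (a) then improves their finiteness property, their upper bound and their lower bound. Their groups are also normal subgroups of CAT(0) groups, which we do not claim for ours.

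Our main theorem gives arbitrary patterns. A *counter machine* has finitely many states and integer registers. An instruction adds $\pm1$ to a register, branches on whether a register is negative, or halts. Call a family $(f_R)_{R\in\mathcal R}$ of nondecreasing functions $\mathbb N\to\mathbb N$ *constructible* if a single counter machine computes $f_R(k)$ from $(R,k)$ in at most $(2+k+f_R(k))^{C_R}$ steps, for some constants $C_R$. Here $\mathbb Z,\mathbb Q,\mathbb F_p$ are encoded by $0,1,p$. The time is compared with the values of $k$ and $f_R(k)$, not their lengths, so the condition is mild.

**Theorem 1.2.** Let $n\geq 1$, and let $(f_R)$ be a constructible family such that
$$f_{\mathbb Q}\preceq f_{\mathbb Z},\qquad\text{and, if }n=1,\quad f_{\mathbb F_p}\preceq f_{\mathbb Z}\ \text{ for every }p. \tag{$*$}$$
Then there are a group $G$ of type F and constants $c_R$ with
$$f_R\preceq \mathrm{FV}^{n+1}_{G;R}\preceq (x+f_R(x))^{c_R}\qquad\text{for every }R\in\mathcal R .$$
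In particular, $\mathrm{FV}^{n+1}_{G;R}\sim f_R$ whenever $f_R(x)\ge x$ and $f_R^2\preceq f_R$.

The conditions $(*)$ are the two inequalities recalled above. So a constructible family with $f_R(x)\geq x$ and $f_R^2\preceq f_R$ is, up to $\sim$, the family of filling functions of a group if and only if $(*)$ holds.

**Corollary 1.3.** For every $n\ge1$, each of the following occurs for some group $G$ of type F. We abbreviate $\mathrm{FV}_R=\mathrm{FV}^{n+1}_{G;R}$, and "polynomial" means polynomially bounded.

1. The functions $\mathrm{FV}_R$ are pairwise inequivalent: $\mathrm{FV}_{\mathbb Q}\sim2^x$, $\mathrm{FV}_{\mathbb F_p}\sim 2^{x^p}$ for every $p$, and $\mathrm{FV}_{\mathbb Z}\sim 2^{2^x}$.
2. $\mathrm{FV}_{\mathbb Q}\sim 2^x$, while every $\mathrm{FV}_{\mathbb F_p}$ is polynomial.
3. $\mathrm{FV}_{\mathbb Z}\sim 2^x$, while $\mathrm{FV}_{\mathbb Q}$ and every $\mathrm{FV}_{\mathbb F_p}$ are polynomial.
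4. If $n\geq 2$: $\mathrm{FV}_{\mathbb Z}$ is polynomial, while $\mathrm{FV}_{\mathbb F_p}\sim2^x$ for every $p$.
5. $\mathrm{FV}_{\mathbb F_p}$ is polynomial exactly when $p$ lies in a prescribed $\Sigma^0_2$ set of primes, for instance any recursively enumerable set.

Li and Manin [LM, §2.1] leave open whether it matters if one fills all mod $p$ cycles of mass at most $x$, or only the reductions of integral cycles of mass at most $x$. By item 4, it matters for every $n\ge2$.

### Method

We encode the desired filling behaviour in an infinite complex $Z$ described by finitely many affine maps. Theorem 2.1 then converts $Z$ into a group of type F.

This conversion is inspired by the level sets of Bestvina and Brady [BB], which contain copies of a fixed complex at all scales. It also draws on Leary's branched versions of them [L2] and on Davis's cubical models of buildings [D]. Our compression map plays the role of the pushing maps of [ABDDY], where the exponent $2+2/n$ appears for Bestvina–Brady groups. Counter machines were used to produce large Dehn functions in [KMS].

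The letter $C$ denotes constants that may change from line to line. They may depend on $n$, on $R$, and on the complexes and machines being considered. They do not depend on chains, on weights, or on the parameter $\lambda$ used below.

## 2. Lattice complexes

We use combinatorial cell complexes in the sense of [BH, I.8A]. Each cell is a model ball with a cell structure on its boundary, and attaching maps send open cells homeomorphically to open cells.

A *lattice complex* is such a complex whose cells fall into finitely many families, each indexed by some $\mathbb Z^d$ with $d\geq0$, subject to two conditions.

- The cells of a family share a model.
- For each face $F$ of this model there are a family and an affine map $\alpha_F$ with the following property. The face $F$ of the cell of index $a$ is attached to the cell of index $\alpha_F(a)$ in that family, by an identification independent of $a$.

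Products, cones, suspensions, finite wedges and barycentric subdivisions of lattice complexes are lattice complexes.

A cell $c$ of index $a$ has *weight* $w(c)=1+|a|_\infty$. Cells of a covering space inherit weights. The weight of a chain or path is the largest weight of its cells. For a $k$-chain $\delta$ put
$$\mathrm{vol}(\delta)=\sum_c|\delta_c|\,w(c)^k .$$

Let $g$ be nondecreasing with $g(w)\ge w^{n+1}$. A chain complex with a weighted basis has *$n$-cost at most $g$ over $R$* if, for all $w\geq1$, every $n$-cycle $\gamma$ of weight at most $w$ and mass at most $w^{n+1}$ has an $R$-filling $\delta$ with $\mathrm{vol}(\delta)\le g(w)\|\gamma\|$.

**Theorem 2.1.** For every connected aspherical lattice complex $Z$ there is a group $G$ of type F with the following properties, for all $n\geq1$ and $R\in\mathcal R$.

(i) If $\gamma$ is an $n$-cycle of weight at most $w$ in the universal cover $\tilde Z$, and $y=w^n\|\gamma\|$, then
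$$\mathrm{FVol}_R(\gamma)\le C\,\mathrm{FV}^{n+1}_{G;R}(Cy)+Cy.$$

(ii) If $\tilde Z$ has $n$-cost at most $g$ over $R$, then $\mathrm{FV}^{n+1}_{G;R}(x)\preceq x^{1+1/n}g(x^{1/n})$.

Call a $\mathbb Z$-linear map *bounded* if it sends each cell $c$ to a chain of mass at most $C$ and weight at most $Cw(c)$. A *bounded equivalence* is a chain homotopy equivalence whose maps and homotopies are bounded. It changes a cost bound $g(w)$ to $Cg(Cw)$, and it preserves statement (i). So we may apply the theorem to any complex boundedly equivalent to $C_*(\tilde Z)$. Subdivision is a bounded equivalence, also on covers, because the maps and homotopies can be constructed inductively in the finitely many model balls.

## 3. Two filling lemmas

The lemmas in this section are versions of known arguments. The second is due to Gromov and Wenger [G, We]. We give proofs because we need control of supports and mod $p$ coefficients. Coefficients in this section are $\mathbb Z$ or $\mathbb F_p$, and distances are measured in the 1-skeleton.

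**Lemma 3.1.** Let $\alpha$ be a $k$-cycle, $k\geq 1$, in a CAT(0) cube complex, with all its vertices within distance $L$ of a vertex $u_0$. Then $\alpha$ has a filling of mass at most $L\|\alpha\|$, each of whose vertices lies on a geodesic from a vertex of $\alpha$ to $u_0$.

*Proof.* The combinatorial convex hull of $u_0$ and $\alpha$ is a finite CAT(0) cube complex. Choose a half-space $\mathfrak h$ of it that is minimal among those not containing $u_0$. By minimality, $\mathfrak h$ is one side of the carrier of its hyperplane. Collapse the carrier onto the other side, and repeat until only $u_0$ remains.

Each vertex moves along a geodesic to $u_0$. At each step a $k$-cube is sent to a $k$-cube or to zero. It sweeps out a $(k+1)$-cube only if it lies in $\mathfrak h$, and then all its vertices move closer to $u_0$. So it sweeps out at most $L$ cubes in total. The swept chain fills $\alpha$. ∎

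**Lemma 3.2.** Suppose that in a connected cube complex every cycle $\alpha$ of positive dimension has a filling of mass at most $C\operatorname{diam}(\alpha)\|\alpha\|$. Then for $k\geq1$, a minimal filling of a $k$-cycle of mass $x$ has mass at most $C_kx^{1+1/k}$ and lies within distance $C_kx^{1/k}$ of the cycle.

*Proof.* Given an $m$-chain $\beta$ and a vertex $u$ of it, let $\beta_s$ be its restriction to the cubes having a vertex within distance $s$ of $u$. Put $V(s)=\|\beta_s\|$, $V(-1)=0$, and $\Delta(s)=V(s)-V(s-1)$. We make two observations.

(A) If no cube of $\partial\beta$ comes within distance $s$ of $u$, then $\|\partial\beta_s\|\le2m\Delta(s)$. Indeed, a facet within distance $s$ has the same coefficient in $\partial\beta_s$ as in $\partial\beta$, and no other facet belongs to a cube of $\beta_{s-1}$.

(B) If $\Delta(s)\ge\epsilon V(s)^{1-1/m}$ for $0\le s<r$, then $r\le (m/\epsilon)V(r)^{1/m}$. Indeed, concavity gives $V(s)^{1/m}-V(s-1)^{1/m}\geq\epsilon/m$.

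The mass bound in dimension $k$ implies the distance bound. To see this, let $\beta$ be a minimal filling and $u$ a vertex of $\beta$ at distance $r$ from $\partial\beta$. Each $\beta_s$ is a minimal filling of its own boundary, so (A) gives $V(s)\le C\Delta(s)^{1+1/k}$ for $s<r$. By (B), $r\le C\|\beta\|^{1/(k+1)}\le Cx^{1/k}$.

We prove the mass bound by induction on $k$. For $k=1$, fill each connected component of the cycle separately.

For $k\geq2$, apply the notation above to a nonzero $k$-cycle $\alpha$. Let $r$ be the least $r\geq0$ with $\Delta(r)<\epsilon V(r)^{1-1/k}$, and put $V=V(r)\geq1$. Fix $\epsilon$ small. By (A) and induction, $\partial\alpha_r$ has a filling $\delta$ of mass at most $C_{k-1}(2k\epsilon)^{k/(k-1)}V\le V/2$, within distance $CV^{1/k}$ of $\partial\alpha_r$. By (B), the cycle $\alpha_r-\delta$ has diameter at most $CV^{1/k}$, so it has a filling of mass at most $CV^{1+1/k}$.

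The remaining cycle $\alpha-\alpha_r+\delta$ has mass at most $x-V/2$. Iterate. The successive values of $V$ sum to at most $2x$, which gives the bound. ∎

## 4. Proof of Theorem 2.1

### 4.1. A normal form

In the barycentric subdivision of $Z$, the vertices of a simplex are barycentres of cells of distinct dimensions. So this subdivision is a regular CW complex, and distinct faces of a simplex belong to distinct families.

Let $P$ be its finite set of families. Write $p\le q$ if the simplices of family $p$ have a face in family $q$. Taking this face is an affine map $\alpha_{pq}:\mathbb Z^{d_p}\to\mathbb Z^{d_q}$, and $\alpha_{qr}\alpha_{pq}=\alpha_{pr}$. After a second subdivision, we may assume that $Z$ is the order complex of the poset
$$\{(p,a):p\in P,\ a\in\mathbb Z^{d_p}\},\qquad (p,a)\le(q,\alpha_{pq}(a)).$$
In particular $Z$ is a flag simplicial complex.

The vertex $(p,a)$ has *type* $p$ and *index* $a$. The type of a simplex $\zeta$ is a totally ordered subset $\sigma\subseteq P$. Given $\sigma$, the simplex is determined by the index of its vertex of type $\min\sigma$, which we call the index of $\zeta$. Changing weights by a bounded factor, we let $w(\zeta)$ be the largest weight of a vertex of $\zeta$, with $w(\emptyset)=1$.

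Put
$$I_q=\{(p,j):p\le q,\ 1\le j\le d_p\},\qquad I_\sigma=\bigcap_{q\in\sigma}I_q=I_{\min\sigma}.$$
For $i=(p,j)\in I_q$, let $t_i$ act on the vertices of type $q$ by adding $\alpha_{pq}(e_j)-\alpha_{pq}(0)$ to the index. The $t_i$ with $i\in I_\sigma$ then act, vertex by vertex, on the simplices of type $\sigma$. They commute with each other and with passage to faces. They generate a transitive action on the simplices of type $\sigma$.

### 4.2. The group

Define a cube complex $X^+$ with one cube $[0,1]^{\sigma\setminus\rho}\times[0,1]^J$ for each triple
$$(\zeta,\rho,J):\qquad \zeta\text{ a possibly empty simplex of type }\sigma,\quad \rho\subseteq\sigma,\quad J\subseteq\rho\times I_\sigma .$$
Its facets are as follows, where $\zeta-q$ omits the vertex of type $q$.

- In a *vertical* direction $q\in\sigma\setminus\rho$, they are $(\zeta-q,\rho,J)$ and $(\zeta,\rho\cup\{q\},J)$.
- In a *horizontal* direction $(q,i)\in J$, they are $(\zeta,\rho,J')$ and $(t_i\zeta,\rho,J')$, where $J'=J\setminus\{(q,i)\}$.

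These are valid triples, and the facet operations in different directions commute. The vertices of $X^+$ are the triples $(\zeta,\sigma,\emptyset)$, which we identify with the simplices $\zeta$. The weight of a cube is the largest weight of its vertices. Only finitely many cubes have weight below any given bound.

**Lemma 4.1.** The vertex links of $X^+$ are flag simplicial complexes.

*Proof.* At a vertex $\zeta$ of type $\sigma$ there are three kinds of half-edges:

- an *up* half-edge for each vertex $z$ of the link of $\zeta$ in $Z$;
- a *down* half-edge for each $q\in\sigma$;
- two horizontal half-edges $(q,i)^\pm$ for each $(q,i)\in\sigma\times I_\sigma$.

A corner of a cube at $\zeta$ amounts to a simplex $\zeta^+\supseteq\zeta$ of some type $\sigma^+$, a subset $\rho\subseteq\sigma$, and a subset $J\subseteq\rho\times I_{\sigma^+}$ with a sign on each element. The cube is $(\zeta',\rho,J)$, where $\zeta'$ is obtained from $\zeta^+$ by applying $t_i^{-1}$ for each negative $(q,i)$. The half-edges of the corner are the ups in $\zeta^+\setminus\zeta$, the downs in $\sigma\setminus\rho$, and the signed elements of $J$. They are distinct and determine the corner, so the link is simplicial.

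Since $Z$ is flag and $I_{\sigma^+}=\bigcap_{q\in\sigma^+}I_q$, a set of half-edges forms a corner exactly when the following hold.

- Its ups are pairwise adjacent in $Z$.
- It does not contain both $(q,i)^+$ and $(q,i)^-$.
- It does not contain both a half-edge $(q,i)^\pm$ and the down $q$.
- If it contains a half-edge $(q,i)^\pm$ and an up of type $r$, then $i\in I_r$.

These are all conditions on pairs, so the link is flag. ∎

Let $X\subset X^+$ be the subcomplex of cubes with $\rho\neq\emptyset$. Its cubes with $J=\emptyset$ form the standard cubical subdivision $Z^\square$ of $Z$, and $X^+$ is $X$ with a cone attached along $Z^\square$. The complex $X$ is connected, since $Z^\square$ contains all its vertices. Put
$$G=\pi_1X .$$

Let $\hat X$ be the universal cover $\tilde X$ with a cubical cone attached along each component of the preimage of $Z^\square$. It is simply connected. The link of an apex is a covering space of $Z$, and hence flag. The other links are flag by Lemma 4.1. So $\hat X$ is a finite-dimensional CAT(0) cube complex [BH, II.5.20]. Its cubes inherit weights from $X^+$.

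Fix one of the cones $S$, with apex $o$. The link of a vertex in $S$ is the full subcomplex spanned by the vertical half-edges, so $S$ is convex. Let $\pi:\hat X\to S$ be the gate projection. This is the cubical retraction that collapses the edges whose hyperplanes miss $S$.

The map $\pi$ does not increase mass. It collapses all horizontal edges, because opposite edges of a square are both horizontal or both vertical. Every edge at $o$ lies in $S$, so no other vertex projects to $o$. Thus $\pi$ retracts $\tilde X$ onto the base of $S$. This base is therefore simply connected, so it is the universal cover $\tilde Z^\square$.

**Lemma 4.2.** $G$ is of type F.

*Proof.* The bases of the cones are contractible, since $Z$ is aspherical. Hence $\tilde X\simeq\hat X$ is contractible. It remains to show that $X$ has the homotopy type of a finite complex.

Fix a type $\sigma$ and a nonempty $\rho\subseteq\sigma$. Let $\mathbb Z^{\rho\times I_\sigma}$ act on the simplices of type $\sigma$, with $(q,i)$ acting as $t_i$. Let $E_{\rho\sigma}$ be the corresponding covering space of the torus $(S^1)^{\rho\times I_\sigma}$. The action is transitive, so $E_{\rho\sigma}$ is connected and is homotopy equivalent to a torus, possibly a point.

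The cubes of $X$ with the given $\rho$ and $\sigma$ are the products of $[0,1]^{\sigma\setminus\rho}$ with the cubes of $E_{\rho\sigma}$. So $X$ is built, in order of increasing $|\sigma\setminus\rho|$, by attaching finitely many spaces $[0,1]^{\sigma\setminus\rho}\times E_{\rho\sigma}$ along $\partial[0,1]^{\sigma\setminus\rho}\times E_{\rho\sigma}$. A homotopy pushout of spaces homotopy equivalent to finite complexes is again such a space. ∎

### 4.3. Fillings in $\hat X$ of controlled weight

**Lemma 4.3.** Over $\mathbb Z$ or $\mathbb F_p$, an $n$-cycle in $\hat X$ of mass $x$ and weight $w$ has a filling of mass at most $Cx^{1+1/n}$ and weight at most $w+Cx^{1/n}$.

*Proof.* We first prove a claim: if vertices $u,v$ are joined by an edge path of length at most $L$ and weight at most $h$, then every vertex $u'$ on a combinatorial geodesic from $u$ to $v$ has weight at most $h+CL$.

Label each vertical edge by the vertex of $Z$ that it adds or deletes. Opposite vertical edges of a square have labels that are equal or differ by some $t_i^{\pm1}$. So the weights of these labels differ by at most $C$.

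Let $z$ be a vertex of the simplex of $Z$ corresponding to $u'$, and follow $z$ along the geodesic from $u'$ to $v$. Each edge fixes it, translates it by some $t_i^{\pm1}$, or deletes it. If it survives to $v$, then $w(z)\le h+CL$.

Otherwise it is deleted by a vertical edge $e$ whose label has weight at least $w(z)-CL$. The hyperplane of $e$ separates $u$ from $v$, so it is dual to an edge $e'$ of the given path. The label of $e'$ has weight at most $h$. Carriers are convex, so $e$ and $e'$ are joined by a strip of at most $2L$ squares. Again $w(z)\le h+CL$. This proves the claim.

Let $\hat X_h$ be the subcomplex of cubes of weight at most $h$, and form the cube complex
$$\Theta=\bigcup_{h\in\mathbb N}\hat X_h\times[h,\infty).$$
We check the hypothesis of Lemma 3.2 for $\Theta$. Let $\alpha$ be a cycle of positive dimension and diameter $L$ in $\Theta$, containing a vertex $(u_0,h_0)$. Let $\bar\alpha$ be its projection to $\hat X$. Each vertex of $\bar\alpha$ is joined to $u_0$ by a path of length at most $L$ and weight at most $h_0+L$.

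By Lemma 3.1 and the claim, $\bar\alpha$ has a filling of mass at most $L\|\alpha\|$ in $\hat X_{h_1}$, where $h_1=h_0+CL$. Pushing $\alpha$ up to $\bar\alpha\times\{h_1\}$ sweeps out mass at most $CL\|\alpha\|$. So the hypothesis holds.

Now place the cycle in the statement at height $w$, apply Lemma 3.2 in $\Theta$, and project to $\hat X$. The distance bound controls the height of the filling, and hence the weight of its projection. ∎

### 4.4. Compression into a cocompact subcomplex

Each map $[0,1]^{\sigma\setminus\rho}\times E_{\rho\sigma}\to X^+$ is a local isometry. Indeed, it is injective on the half-edges at a vertex. The only nonadjacent pairs of half-edges in the source are the pairs $(q,i)^+,(q,i)^-$, and these remain nonadjacent.

Its lifts are therefore isometric embeddings onto convex subcomplexes
$$B\cong[0,1]^{\sigma\setminus\rho}\times\mathbb R^{\rho\times I_\sigma}$$
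of $\hat X$, contained in $\tilde X$. Call these *blocks*. Each cube $c$ of $\tilde X$ determines a block $B(c)\supseteq c$, using the $\rho$ and $\sigma$ of $c$.

Every integer point of $\mathbb R^{\rho\times I_\sigma}$ corresponds to a simplex of type $\sigma$. The index of this simplex extends to an affine function $\ell_B:B\to\mathbb R^{d_{\min\sigma}}$, independent of the first factor. A cube of $B$ containing a point $y$ has weight at most $C(1+|\ell_B(y)|)$.

**Lemma 4.4.** There are a finite subcomplex $X_0\subset X$, with preimage $\tilde X_0$, and an augmentation-preserving $G$-equivariant chain map $\Psi:C_*(\tilde X;\mathbb Z)\to C_*(\tilde X_0;\mathbb Z)$ such that

(a) $\|\Psi(c)\|\le Cw(c)^{\dim c}$ for every cube $c$;

(b) $\pi\Psi$ is the identity on $C_*(\tilde Z^\square)$.

*Proof.* Consider a flag of cubes $\varphi=(c_0\subset\dots\subset c_k)$ in $\tilde X$. Their parameters satisfy
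$$\emptyset\ne\rho_k\subseteq\dots\subseteq\rho_0\subseteq\sigma_0\subseteq\dots\subseteq\sigma_k .$$
Choose a vertex of $c_0$ and an element $q\in\rho_k$. Starting at this vertex, follow at most $Cw(c_k)$ horizontal edges $(q,i)^\pm$, with $i\in I_{\sigma_k}$, to a vertex $y_\varphi$ at which $\ell_{B(c_k)}=0$.

These directions belong to every $\rho_j\times I_{\sigma_j}$, so the path lies in every $B(c_j)$. Along the path we have $\ell_{B(c_j)}=\alpha_{\min\sigma_k,\min\sigma_j}\circ\ell_{B(c_k)}$. Hence
$$y_\varphi\in B(c_j)\quad\text{and}\quad|\ell_{B(c_j)}(y_\varphi)|\le C\qquad\text{for all }j.$$
Since $G$ acts freely, we can make these choices equivariantly.

The flags are the vertices of the second barycentric subdivision of $\tilde X$. A simplex of that subdivision is a nested sequence of flags $\varphi_0\subset\dots\subset\varphi_l$. For any cube $c\in\varphi_0$, all the points $y_{\varphi_j}$ lie in the convex set $\{y\in B(c):|\ell_{B(c)}(y)|\le C\}$.

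Extend $\varphi\mapsto y_\varphi$ affinely over the simplex. The result does not depend on $c$, because the affine structure of a block is determined by the geodesics of $\hat X$. We obtain an equivariant map $\psi:\tilde X\to\tilde X$ with three properties.

- Its image lies in cubes of bounded weight, hence in some $\tilde X_0$.
- It is $Cw(c)$-Lipschitz on each cube $c$, since the subdivision vertices in $c$ are sent within distance $Cw(c)$ of $c$.
- It sends $c$ into the subcomplex $U(c)=\bigcup_{c'\subseteq c}B(c')$.

We use the Federer–Fleming deformation theorem in the form stated in [ABDDY, §2]. In a polyhedral complex with finitely many shapes of cells, let $a$ be a Lipschitz $k$-chain with cellular boundary. Then there are a cellular $k$-chain $\mathsf Pa$ and a Lipschitz $(k+1)$-chain $\mathsf Qa$ with $\partial \mathsf Qa=a-\mathsf Pa$. Both have mass at most $C\operatorname{mass}(a)$, and both lie in the smallest subcomplex containing $a$.

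On vertices put $\Psi=\psi$ and $H=0$. Inductively, for one $k$-cube $c$ in each orbit, put
$$a=\psi_\#c-H\partial c,\qquad \Psi c=\mathsf Pa,\qquad Hc=\mathsf Qa,$$
and extend equivariantly. By induction, $\partial a=\Psi\partial c$ is cellular and $\operatorname{mass}(a)\le Cw(c)^k$. Thus $\Psi$ is a chain map satisfying (a), and $\Psi c$ is supported in $U(c)\cap\tilde X_0$.

If $c\subset\tilde Z^\square$, then $\pi(U(c))=c$, because $\pi$ collapses horizontal directions. So $\pi\Psi c$ is a multiple of $c$. By induction on dimension its boundary is $\partial c$, and so it equals $c$. This proves (b). ∎

### 4.5. Conclusion of the proof

Choose a finite complex $K$ and cellular homotopy inverse equivalences $\iota:K\to X$ and $\kappa:X\to K$. Enlarge $X_0$ to contain $\iota(K)$. We use the same letters for the equivariant chain maps on universal covers. An equivariant map defined on a finitely generated free $\mathbb ZG$-module increases mass by at most a constant factor, with any of our coefficients.

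*Proof of (i).* Subdivide $\gamma$ and regard it as a cycle in $\tilde Z^\square\subset\tilde X$. Then $\|\Psi\gamma\|\le Cy$. Fill $\kappa\Psi\gamma$ in $\tilde K$, apply $\iota$, and correct by the homotopy $\iota\kappa\simeq\mathrm{id}$ restricted to $\tilde X_0$. This fills $\Psi\gamma$ in $\tilde X$ with mass at most $C\,\mathrm{FV}^{n+1}_{G;R}(Cy)+Cy$. Applying $\pi$ gives a filling of $\pi\Psi\gamma=\gamma$ in $\tilde Z^\square$ of no greater mass.

*Proof of (ii).* Let $\alpha$ be an $n$-cycle in $\tilde K$ of mass at most $x$, where $x\geq1$. The cycle $\iota\alpha$ has bounded weight. By Lemma 4.3 it has a filling $\beta$ in $\hat X$ of weight at most $W$ and mass at most $W^{n+1}$, where $W=Cx^{1/n}$. When $R=\mathbb Q$ we take $\beta$ integral.

The cubes at an apex $o$ are the cones on the simplices of a copy of $\tilde Z$. Write
$$\beta=\beta_0+\sum_o\operatorname{cone}_o(\gamma_o),$$
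where $\beta_0$ lies in $\tilde X$. Since $\partial\beta$ avoids the apexes, each $\gamma_o$ is an $n$-cycle in $\tilde Z$. These cycles have weight at most $W$ and total mass at most $W^{n+1}$.

Replace each $\operatorname{cone}_o(\gamma_o)$ by the cubical subdivision of a filling of $\gamma_o$ given by the cost bound. We obtain an $R$-filling $\beta'$ of $\iota\alpha$ in $\tilde X$ with $\mathrm{vol}(\beta')\le CW^{n+1}g(W)$.

By Lemma 4.4(a), the chain $\kappa\Psi\beta'$ has mass at most $CW^{n+1}g(W)$, and it fills $\kappa\Psi\iota\alpha$. Finally, $\kappa\Psi\iota$ is an augmentation-preserving endomorphism of the finite free resolution $C_*(\tilde K)$. It is therefore equivariantly chain homotopic to the identity, so $\alpha-\kappa\Psi\iota\alpha$ has a filling of mass at most $Cx$. This proves Theorem 2.1. ∎

## 5. Complexes built from machines

We now consider lattice complexes of the form $\bigsqcup_{\lambda\in\mathbb Z^2}M_\lambda$ in which the index of every cell of $M_\lambda$ begins with $\lambda$. We assume that one family of vertices, indexed by $\lambda$ alone, consists of base points $*\in M_\lambda$. We call such a complex *parametrized*. Every cell of $M_\lambda$ has weight greater than $|\lambda|$.

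**Lemma 5.1.** Fix a counter machine with inputs $\lambda\in\mathbb Z^2$ and running time $\tau(\lambda)\le\infty$. There is a parametrized lattice complex $(T_\lambda)$, with vertices $v_\lambda\in T_\lambda$ of weight at most $C(1+|\lambda|)$, such that each $T_\lambda$ is a forest with discs wedged on at some vertices, and the following hold.

(a) If $\tau(\lambda)<\infty$, every vertex of weight $w$ is joined to $*$ by a path of length and weight at most $C(w+\tau(\lambda))^3$. The distance from $v_\lambda$ to $*$ is at least $\tau(\lambda)$.

(b) If $\tau(\lambda)=\infty$, then $T_\lambda$ has two components, containing $*$ and $v_\lambda$ respectively. Every vertex of weight $w$ in the second is joined to $v_\lambda$ by a path of length and weight at most $Cw^3$.

*Proof.* We first modify the machine so that it behaves well from every configuration. Add two registers $N$ and $c$. One move of the new machine is as follows.

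- If $c\ge0$, decrease $c$ by one and perform one original instruction, which may halt.
- If $c<0$, *restart*: increase $N$ by one, set $c=N$, and reset the state and all the original registers to the initial configuration for $\lambda$.

The *start configuration* is the initial configuration for $\lambda$ with $N=c=0$. From it the new machine cannot halt in fewer than $\tau(\lambda)$ moves.

Begin at any configuration in which $\lambda$ and all registers have size at most $w$. Within $w+2$ moves the machine halts or restarts. After a restart the configuration depends only on $(\lambda,N)$, and at the first restart $|N|\le w+1$. Each later run takes at most $|N|+2$ moves, and it halts if $N\ge\tau(\lambda)$. No computation is periodic, since $N$ increases at each restart.

So if $\tau(\lambda)<\infty$, the machine halts within $C(w+\tau(\lambda))^2$ moves, with registers bounded by $C(w+\tau(\lambda))$. If $\tau(\lambda)=\infty$, it either halts before its first restart or reaches the restart configuration with $N=w+1$. The latter takes at most $Cw^2$ moves, with registers bounded by $Cw$. The start configuration reaches that same configuration within the same bounds.

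Using extra states, split each move into at most two steps of the following form. In state $s$ with register vector $y$, test whether one coordinate $y_{j(s)}$ is negative. According to the result, either halt or pass to a configuration $(s',y')$, where $y'$ is an affine function of $(\lambda,y)$.

Let $T_\lambda$ have vertices $*$ and $(s,y,x)$ for $x\in\mathbb Z$, and the following cells.

- There are edges $(s,y,2x)\to(s,y,x)$ and $(s,y,2x+1)\to(s,y,x)$ for all $x$. For each $(s,y)$ exactly two of these are loops, at $0$ and at $-1$. Attach a disc along each loop.
- There is an exit edge from $(s,y,0)$ for the outcome "nonnegative", and one from $(s,y,-1)$ for the outcome "negative". It ends at $(s',y',y'_{j(s')})$, or at $*$ if that outcome halts.

This is a parametrized lattice complex. Ignoring loops, every vertex other than $*$ has exactly one outgoing edge. Following these edges from $(s,y,x)$ leads, in at most $|x|$ edges, to the exit determined by the sign of $x$. After its first exit, the path follows a computation of the new machine.

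So there are no directed cycles, and the graph without its loops is a forest. Let $v_\lambda=(s,y,y_{j(s)})$, where $(s,y)$ is the start configuration. The estimates above give (a) and (b). ∎

Given a parametrized lattice complex $(M_\lambda)$ with each $M_\lambda$ connected, define the lattice complex
$$Z(M,T)=\bigsqcup_\lambda (M_\lambda\times T_\lambda)\ \cup\ \operatorname{Cone}\Big(\bigsqcup_\lambda (M_\lambda\times *)\cup(*\times T_\lambda)\Big).$$
It is a wedge, at the apex, of one piece for each component of each $T_\lambda$.

- The component $T^0_\lambda$ containing $*$ gives a contractible piece $Z^0_\lambda\simeq M_\lambda\wedge T^0_\lambda$.
- If $\tau(\lambda)=\infty$, the other component $T^1_\lambda$ gives a piece $Z^1_\lambda\simeq M_\lambda$.

Let $F_\lambda=(E\xrightarrow{\partial}V)$ be the chain complex, relative to $*$, of the tree in $T^0_\lambda$. Here $\partial$ is an isomorphism, and $\partial^{-1}v$ is the path from $*$ to $v$. The chain complex of $Z^0_\lambda$ relative to the apex is boundedly equivalent, uniformly in $\lambda$, to
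$$D_\lambda=C_*(M_\lambda,*)\otimes F_\lambda .$$
To see this, use the usual equivalence between the mapping cone of an inclusion and the quotient complex, and then cancel each disc against its loop. Working relative to a vertex does not change cycles or fillings in positive degrees.

**Lemma 5.2.**

(a) If $\tau(\lambda)<\infty$, every cycle $\gamma$ in $D_\lambda$ of weight at most $w$ has a filling of volume at most $C(w+\tau(\lambda))^C\|\gamma\|$.

(b) Suppose $\tau(\lambda)<\infty$. Let $\mu$ be a cycle of positive degree in $M_\lambda$, and let $\phi$ be a cocycle of the same degree. Assume that either $\phi$ is $\mathbb F_p$-valued and $R\in\{\mathbb Z,\mathbb F_p\}$, or $\phi$ is real-valued, $|\phi|\le1$ on cells, and $R=\mathbb Q$. Then every $R$-filling of $\mu\otimes v_\lambda$ has mass at least $|\phi(\mu)|\,\tau(\lambda)$.

(c) Let $A=(\mathbb Z\xrightarrow{m}\mathbb Z)$ lie in degrees $k$ and $k-1$, with $m\neq0$ in $R$. Then every $k$-cycle in $A\otimes F_\lambda$ has an $R$-filling of no greater mass or weight. Here weights are taken from $F_\lambda$.

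*Proof.* (a) Apply the contraction $\pm1\otimes\partial^{-1}$ and Lemma 5.1(a).

(b) Up to sign, $\phi\otimes1$ is a chain map to $F_\lambda$, and it does not increase mass. It sends any filling to $\pm\phi(\mu)\,\partial^{-1}v_\lambda$.

(c) Let $r$ and $a$ be the generators of $A$, with $\partial r=ma$. A $k$-chain $r\otimes v+a\otimes e$ is a cycle exactly when $e=(-1)^km\,\partial^{-1}v$. In that case it is the boundary of $(-1)^kr\otimes\partial^{-1}v$. The chain $\partial^{-1}v$ has the same support as $e$, and no greater mass. ∎

## 6. Proof of Theorem 1.1

**Part (a).** We may assume that $f$ is nondecreasing. Choose a machine that always halts and has $\tau(m,k)\ge f(2^k)$ for $k\geq0$. Put $M_\lambda=Y$ for all $\lambda$. Then $Z=Z(M,T)$ is contractible. Let $G$ be given by Theorem 2.1.

Suppose $H_n(Y;R)\ne0$. Then there are an $n$-cycle $\mu$ and a cocycle $\phi$ as in Lemma 5.2(b), with $\phi(\mu)\ne0$. For $R=\mathbb Z$ this holds because a nonzero finitely generated abelian group maps onto some $\mathbb F_p$.

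For $\lambda=(0,k)$ with $k\geq1$, the cycle $\mu\otimes v_\lambda$ has bounded mass and weight at most $Ck$. Lemma 5.2(b) and Theorem 2.1(i) give
$$f(2^k)\le C\,\mathrm{FV}^{n+1}_{G;R}(Ck^n)+Ck^n .$$
Hence $f\preceq \mathrm{FV}^{n+1}_{G;R}$.

Suppose instead that $H_n(Y;R)=0$. After a change of basis, $C_*(Y,*)$ is a finite direct sum of complexes $\mathbb Z$, concentrated in one degree, and complexes $\mathbb Z\xrightarrow m\mathbb Z$ with $m\geq1$. No summand $\mathbb Z$ lies in degree $n$. So there are three kinds of summand $A$ for which $A\otimes F_\lambda$ is nonzero in degree $n$.

- The top degree of $A$ is $n-1$. Then there are no nonzero $n$-cycles, since $\partial:E\to V$ is injective over $R$.
- $A$ lies in degrees $n$ and $n-1$. Then $m\ne0$ in $R$, and Lemma 5.2(c) applies.
- $A$ lies in degrees $n+1$ and $n$, with generators $r$ and $a$. Then $m$ is a unit in $R$, and $a\otimes v$ is filled by $m^{-1}r\otimes v$.

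Thus $D_\lambda$ has $n$-cost at most $Cw^{n+1}$, with $C$ independent of the tree. The same holds for $Z$, and Theorem 2.1(ii) gives $\mathrm{FV}^{n+1}_{G;R}\preceq x^{2+2/n}$.

**Part (b).** By Leary's metric Kan–Thurston theorem [L1, Theorem A], every finite simplicial complex receives a homology isomorphism from a finite locally CAT(0) cube complex. So we may replace $Y$ by such a cube complex.

Use a machine that, on input $(m,k)$, simulates the $m$-th program on $k$ and then counts up to its output. Put $M_\lambda=Y$. Now $Z=Z(M,T)$ is a wedge of contractible pieces and pieces homotopy equivalent to $Y$, so it is aspherical. Let $G$ be given by Theorem 2.1.

The cover $\tilde Z$ is a tree-like union of universal covers of pieces, which meet at cut vertices. It retracts onto each of them without increasing mass. Every cycle of positive dimension is the sum of its restrictions to them, and these restrictions are cycles.

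Suppose $H_n(Y;R)\ne0$. Given a nondecreasing computable $f$, let $m$ be a program computing $k\mapsto f(2^k)$. The lower bound argument of part (a), applied in lifts of the pieces $Z^0_{(m,k)}$, gives $f\preceq \mathrm{FV}^{n+1}_{G;R}$.

Suppose $H_n(Y;R)=0$. The cost estimate of part (a) applies to all pieces $Z^0_\lambda$. The universal cover of a piece $Z^1_\lambda$ is $\tilde Y\times T^1_\lambda$, with a cone on $\tilde y\times T^1_\lambda$ for each lift $\tilde y$ of the base point.

Contract $T^1_\lambda$ to $v_\lambda$ at the chain level, sending each vertex to its path from $v_\lambda$ and each loop to its disc. Extend this homotopy over the product and the cones. By Lemma 5.1(b), an $n$-cycle $\gamma$ of weight at most $w$ is then homologous to a cycle in $\tilde Y\times\{v_\lambda\}$ of no greater mass, through a chain of volume at most $Cw^C\|\gamma\|$. The edges that remain from the cones are leaves, so they do not occur in this cycle.

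By Lemmas 3.1 and 3.2, the new cycle has a filling in $\tilde Y\times\{v_\lambda\}$ of mass at most $C\|\gamma\|^{1+1/n}$. Its weight is at most $Cw$. If $\|\gamma\|\le w^{n+1}$, the total volume is at most $Cw^C\|\gamma\|$. So $\tilde Z$ has polynomial $n$-cost, and Theorem 2.1(ii) completes the proof. ∎

## 7. Proof of Theorem 1.2

Write $\lambda=(m,k)$. We use two parametrized presentation complexes. Say that the generators of such a complex are *cheap over $R$*, for a set of parameters $\lambda$, if each generator of weight $w$ bounds an $R$-chain of mass and weight at most $Cw^C$. Tensoring these fillings with vertices of the tree shows that the corresponding $D_\lambda$ have polynomial $1$-cost, uniformly and whatever the running times.

### 7.1. A complex that detects the primes dividing $m$

Let
$$M_\lambda=\langle\, a,\ b_j\ (j\in\mathbb Z)\mid b_0=1,\ \ b_{j+1}=b_ja,\ \ b_m=1\,\rangle .$$
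Let $r$ be the 2-cell of the last relation. The boundary map sends the span of the other 2-cells isomorphically to the span of the chains $b_j-ja$. We have $b_j-ja=\partial\beta_j$, where $\|\beta_j\|=|j|+1$. Put $\mu=r-\beta_m$, so that $\partial\mu=ma$.

Then $C_*(M_\lambda,*)$ is the direct sum of $\mathbb Z\mu\xrightarrow{m}\mathbb Za$ and a contractible complex. The inclusion, projection and contraction send a basis element of weight $w$ to a chain of mass and weight at most $Cw$. We obtain the following.

**(M1)** If $R$ is a field and $m\neq0$ in $R$, the generators are cheap over $R$.

**(M2)** If $m\ne0$ in $R$, then $D_\lambda$ has polynomial $2$-cost over $R$, uniformly in $\lambda$. This follows from Lemma 5.2(c), and it includes the case $R=\mathbb Z$.

**(M3)** If $m=p$ is prime, there is an $\mathbb F_p$-valued 1-cocycle with $\phi(a)=1$ and $\phi(b_j)=j$. Also, $\mu$ is a mod $p$ 2-cycle of mass $p+2$, on which the cocycle dual to $r$ takes the value $1$.

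### 7.2. A complex that detects $\mathbb Q$ but not the primes dividing $m$

Let $N_\lambda$ have generators $a_i$, $h_{i,j}$, $b_{i,j}$ for $i,j\in\mathbb Z$, and one 2-cell for each of the following relations, redundant ones included:
$$h_{i,2j}=h_{i,j},\qquad h_{i,2j+1}=h_{i,j},\qquad h_{i,0}=a_{i-1}a_{i+1},\qquad h_{i,-1}=1,$$
$$b_{i,0}=1,\qquad b_{i,j+1}=b_{i,j}\,h_{i,j}\,h_{i,j-m}^{-1},\qquad b_{i,m}=a_i .$$
All subscripts are affine in $(m,i,j)$, so this is a parametrized lattice complex.

Suppose $m\geq1$. Put $u_i=a_{i-1}+a_{i+1}$ and $\bar\jmath=\min(\max(j,0),m)$. In homology the relations say exactly that
$$h_{i,j}=\begin{cases}u_i&j\geq0\\0&j<0,\end{cases}\qquad b_{i,j}=\bar\jmath\,u_i,\qquad a_i=m\,u_i .$$
For a generator of weight $w$, the corresponding identity is witnessed by an integral 2-chain of mass at most $Cw^2$ and weight at most $Cw$. We obtain the following.

**(N1)** If $p\mid m$, the generators are cheap over $\mathbb F_p$.

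**(N2)** There is a real 1-cocycle with $|\phi|\le1$ and $\phi(a_0)=1$. To construct it, choose $\theta$ with $2m\cos\theta=1$ and put $\phi(a_i)=\cos(i\theta)$. Then $\phi(u_i)=\phi(a_i)/m$. Define $\phi$ on the other generators by the displayed identities. The bound $|\phi|\le 1$ holds because $0\le\bar\jmath\le m$.

### 7.3. Assembly

We define three complexes, each with its own machine. Each machine first decides, in time polynomial in $|\lambda|$, whether $\lambda=(m,k)$ is *active*. If it is not, the machine halts. If it is, the machine computes the value shown below in a register that starts at zero, and then halts.

| Complex | Built from | $\lambda$ is active when | Value computed | Degree $d$ |
|---|---|---|---|---|
| $Z_1$ | $M_\lambda$ | $m=k$ is prime | $f_{\mathbb Z}(k^n)$ | $1$ |
| $Z_2$ | $N_\lambda$ | $k\ge1$ and $m$ is the largest factorial $\le k$ | $f_{\mathbb Q}(k^n)$ | $1$ |
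| $Z_3$ | $M_\lambda$ | $k\geq1$ and $m$ is prime | $f_{\mathbb F_m}(k^n)$ | $\min(n,2)$ |

When $n=1$ we modify the third machine. It runs the computations of $f_{\mathbb F_m}(k)$ and $f_{\mathbb Z}(k)$ in alternate steps, and halts as soon as either finishes. This is needed because the constants in $(*)$ may depend on the prime.

In each row, $Z_j$ is the $(n-d)$-fold suspension of the complex constructed in Section 5. All three machines always halt, so $Z=Z_1\vee Z_2\vee Z_3$ is a contractible lattice complex. Its reduced chain complex is boundedly equivalent to the direct sum of all the $D_\lambda$ from the three rows, shifted so that degree $d$ becomes degree $n$. Let $G$ be given by Theorem 2.1.

**Upper bounds.** Fix $R$. We claim that, uniformly in $\lambda$, each $D_\lambda$ has $d$-cost at most
$$C\big(w+f_R(Cw^n)\big)^C .$$
A nonzero cycle of weight at most $w$ in $D_\lambda$ forces $|\lambda|\le w$. So Lemma 5.2(a) proves the claim for all inactive parameters. It also proves it for any fixed finite set of parameters. For the remaining active parameters we argue by row.

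- *Row 1.* For $R=\mathbb Z$, use Lemma 5.2(a) and constructibility. For a field $R$, use (M1). It applies to every active parameter, except $(p,p)$ when $R=\mathbb F_p$.
- *Row 2.* For $R=\mathbb Q$ or $\mathbb Z$, use Lemma 5.2(a), constructibility and $f_{\mathbb Q}\preceq f_{\mathbb Z}$. For $R=\mathbb F_p$, use (N1). It applies to all active parameters except the finitely many with $k<p!$.
- *Row 3.* If $R=\mathbb F_m$, use Lemma 5.2(a) and constructibility. Otherwise $m\neq0$ in $R$. If $n\geq2$, use (M2). If $n=1$ and $R$ is a field, use (M1). If $n=1$ and $R=\mathbb Z$, use Lemma 5.2(a): the modified machine has $\tau(\lambda)\le C(w+f_{\mathbb Z}(w))^C$, uniformly in $m$.

This proves the claim. Theorem 2.1(ii) now gives $\mathrm{FV}^{n+1}_{G;R}\preceq(x+f_R(x))^{c_R}$ for some $c_R$.

**Lower bounds.** Apply Lemma 5.2(b) at active parameters $\lambda=(m,k)$, as follows.

- For $R=\mathbb Z$, use row 1, the cycle $a$, and (M3).
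- For $R=\mathbb Q$, use row 2, the cycle $a_0$, and (N2).
- For $R=\mathbb F_p$, use row 3 with $m=p$, and (M3). Take the cycle $a$ if $n=1$ and the cycle $\mu$ if $n\geq2$.

In each case, tensoring with $v_\lambda$ gives a cycle of mass at most $C$ and weight at most $Ck$, all of whose fillings have mass at least $\tau(\lambda)$. By Theorem 2.1(i),
$$\tau(\lambda)\le C\,\mathrm{FV}^{n+1}_{G;R}(Ck^n)+Ck^n$$
for every prime $k$.

A register changes by at most one per step, so $\tau(\lambda)\ge f_R(k^n)$, except for the modified machine. Monotonicity and Bertrand's postulate then give $f_R\preceq \mathrm{FV}^{n+1}_{G;R}$.

For the modified machine, the same argument gives $\min(f_{\mathbb F_p},f_{\mathbb Z})\preceq \mathrm{FV}^{2}_{G;\mathbb F_p}$. By $(*)$ and monotonicity, $f_{\mathbb F_p}\preceq\min(f_{\mathbb F_p},f_{\mathbb Z})$. So the lower bound holds in this case too.

Finally, if $f_R(x)\geq x$ and $f_R^2\preceq f_R$, repeated squaring gives $(x+f_R(x))^{c_R}\preceq f_R$. This proves Theorem 1.2. ∎

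**Proof of Corollary 1.3.** For items 1–4, apply Theorem 1.2 to the stated functions. Use $f_R(x)=x$ for the polynomial entries, $f_{\mathbb Z}=2^x$ in item 2, and $f_{\mathbb Q}=x$ in item 4. These families are constructible by repeated addition and multiplication.

For item 5, a $\Sigma^0_2$ set of primes has the form $\{p:W_p\text{ is finite}\}$ for some uniformly recursively enumerable sets $W_p$. Let $\nu(p,k)\le k$ be the number of elements of $W_p$ listed in the first $k$ steps by a counter machine that enumerates it without repetition. Put
$$f_{\mathbb F_p}(k)=k^{1+\nu(p,k)},\qquad f_{\mathbb Q}(k)=k,\qquad f_{\mathbb Z}(k)=k^{k+1}.$$
This family is constructible and satisfies $(*)$. The function $f_{\mathbb F_p}$ is polynomially bounded exactly when $W_p$ is finite. ∎
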